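\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\eps{\epsilon}
\def\d{\partial}
\def\dsl{{\not\!\partial}}
\def\bpsi{\bar\psi}
\def\half{\tfrac12}
\def\R{{\mathrm R}}
\def\L{{\mathrm L}}
\def\E{{\mathcal E}}
\def\B{{\mathcal B}}

\title{Brane terms in extra dimensions to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider five-dimensional orbifold theories of scalars, fermions and gauge bosons with arbitrary local interactions in the bulk and on the branes, written in first-order form in the extra coordinate. We prove that all brane operators containing odd fields, normal derivatives or products of delta functions are redundant, to every order in the derivative expansion. A local field redefinition trades them for a four-dimensional functional of the even variables, which is unique and follows from a Hamilton--Jacobi equation. Counterterms with a single delta function then remove all thin-brane divergences, for any brane profile. The equivalence holds at any number of loops when the expansion in the brane width precedes the dimensionally regularized momentum integrals. This proves, and extends to interacting theories, a conjecture of del Aguila, P\'erez-Victoria and Santiago. We also extend their second-order Kaluza--Klein spectrum and their matching with deconstruction to all orders.
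\end{abstract}

\section{Introduction}

A field theory with boundaries or defects has to include operators localized on them, because radiative corrections generate such operators~\cite{Symanzik,Georgi,Cacciapaglia}. For a defect of zero width, a thin brane, many of these operators are ill defined already at tree level. Those with derivatives normal to the brane lead to products of delta functions and call for a classical renormalization~\cite{GW,LS,APS03}. Those with fields that are odd under the orbifold reflection, the odd--odd operators, multiply a delta function by functions that jump on its support. To use the effective theory one must know which operators are independent, and whether the answer depends on the treatment of these singularities.

Del Aguila, P\'erez-Victoria and Santiago~\cite{APS} addressed this problem for free fields on $S^1/Z_2$. They proposed setting all products of delta functions to zero, and showed that the even--even kinetic terms with normal derivatives can then be eliminated. They obtained the Kaluza--Klein (KK) spectrum through order $\Lambda^{-2}$, with $\Lambda$ the cutoff, and matched it to deconstructed models. Odd--odd operators first contribute at order $\Lambda^{-3}$, and their status was left open. Ref.~\cite{APS} conjectured that they are redundant to all orders in the free theory, but found no field redefinition to that effect. It also pointed to the need for a definition of these operators without a dimensionful regulator, and for an explicit relation to the even--even ones in the presence of interactions.

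In this paper we solve these problems in the interacting theory. The method is to treat the extra coordinate as a time. A regulated brane is then a perturbation of the Hamiltonian that acts during a short interval, and it can be undone by a canonical transformation supported in that interval. What remains is a boundary term that depends only on the even variables.

The closest earlier result is due to Lewandowski and Sundrum~\cite{LS}. For classical solutions of a single scalar that depend only on the extra coordinate, they showed that arbitrary brane terms can be replaced by a brane potential. We borrow from them the idea of characterizing a brane by the solutions outside it. The flow of a local brane action under a displacement of the brane was derived in~\cite{LMS} and developed in~\cite{Lew}, and Hamilton--Jacobi equations in the normal direction are familiar from holography~\cite{HJ}. Particular bilinear odd--odd terms have been resummed, namely fermion kinetic terms in~\cite{APS03} and Yukawa couplings in~\cite{Yuk}. An unregularized treatment of the Yukawa couplings is advocated in~\cite{Moreau}, and a recent low-order reduction of boundary operators by field redefinitions appears in Appendix~A.2 of~\cite{AB}. What is new here, to our knowledge, is an off-shell reduction of arbitrary brane operators for spins $0$, $1/2$ and $1$, together with the proofs that the resulting basis is minimal, suffices for renormalization and remains valid in loops.

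Section~2 defines the class of theories. Section~3 states and proves the main result. The KK spectrum is computed in Section~4 and matched to deconstruction in Section~5. Section~6 gives the explicit relation between odd--odd and even--even operators, and Section~7 contains our conclusions.

\section{Effective theories with regulated branes}

We work on flat $M_4\times S^1/Z_2$, with signature $(+,-,-,-,-)$, extra coordinate $y\in(-\pi R,\pi R]$ and fixed points at $y=0,\pi R$, labelled by $I=0,\pi$. The bulk contains any number of scalars, Dirac fermions and gauge bosons of either parity. Each brane may also carry four-dimensional fields $\chi(x)$. The action is
\be
S=S_0+\sum_{n\geq1}\lambda^n S_n .
\label{action}
\ee
Here $S_0$ is a bulk action with the standard covariant kinetic terms and, if desired, masses and polynomial interactions without derivatives. The parameter $\lambda$ marks all other terms, for instance according to their power of $1/\Lambda$, and is set to one at the end. Each $S_n$ is a finite sum of monomials in the fields and their derivatives, of any order. We impose $Z_2$ and 4D Poincar\'e invariance, and take the bulk Lagrangian to be strictly gauge invariant, which excludes Chern--Simons terms. The kinetic terms of $\chi$ are listed among the brane terms. Their free part passes unchanged through all the steps below and supplies the $\chi$ propagators.

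The coefficient of a monomial may contain $\sigma(y)=\mathrm{sign}(y)$ and any product of delta functions and their derivatives. We replace it by a smooth function of the same parity, which near $y=0$ has the form $\eps^{-j}c(y/\eps)$, and likewise near $\pi R$. For a brane term $c(t)$ vanishes when $|t|\geq1$. For a bulk term $j=0$ and $c$ takes its unregulated value when $|t|\geq1$. Each operator may have its own profile. We call $|y|<\eps$ the \emph{core} of the brane, and we fix a larger, $\eps$-independent neighbourhood, the \emph{collar}. We write $\delta_\eps$ for a regulated delta function and $\sigma_\eps(y)=2\int_0^y\delta_\eps$. Most formulae are given for the brane at $y=0$, since the other one is treated in the same way.

In the collars we choose the gauge $A_5=0$, which is reached by a transformation equal to the identity at the fixed points. Brane terms are smeared in this gauge. This amounts to attaching Wilson lines to them, and preserves the gauge group that is unbroken on the brane. Any further gauge fixing is done outside the collars.

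Next we make $S_0$ of first order in $\d_y$. Fermions already have this form. For bosons we introduce auxiliary fields $\Pi$ and $E^\mu$,
\be
-\half(\d_y\phi)^2\to\Pi\,\d_y\phi+\half\Pi^2,\qquad
-\half F_{\mu5}F^{\mu5}\to E^\mu F_{5\mu}-\half E^\mu E_\mu .
\ee
The fields now come in conjugate pairs of opposite parity. We denote the even members by $q$, the odd ones by $p$, and write $Z=(q,p)$. Thus $(q,p)=(\phi,\Pi)$ for an even scalar and $(q,p)=(\Pi,-\phi)$ for an odd one, and similarly for gauge bosons. After an integration by parts,
\be
S_0=\int dy\,\big(p\cdot\d_yq-H_0[q,p]\big),
\ee
where the dot includes $\int d^4x$ and $H_0$ has no $y$ derivatives. For a fermion with even $\psi_\R$ the pairing is $p\cdot\delta q=-\int d^4x\,(\bpsi_\L\delta\psi_\R+\delta\bpsi_\R\psi_\L)$. Functional derivatives are defined by $\delta F=(\delta F/\delta q)\cdot\delta q$, which fixes all Grassmann signs. Outside the collars $A_5$ enters through the covariant form of $p\cdot\d_yq$, which we leave implicit.

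All quantities below are power series in $\lambda$ whose coefficients are Laurent series in $\eps$, with poles of finite order. We call them \emph{local} if each coefficient is a polynomial in the fields and finitely many of their derivatives, or an integral of one. At fixed four-momenta away from the KK poles, the expansion of a Feynman integrand in $\eps$ converges. Indeed, the propagators are piecewise exponential in $y$, so rescaling $y=\eps t$ in the cores leaves an entire function of $\eps$ divided by a power.

\section{Reduction and renormalization}

We call an action \emph{canonical} if it has the form
\be
S_{\rm can}=2\int_0^{\pi R}dy\,\big(p\cdot\d_yq-H[q,p]\big)+W_0[q(0),\chi]+W_\pi[q(\pi R),\chi],
\label{can}
\ee
with $H=H_0+O(\lambda)$ and $W_I=O(\lambda)$ local four-dimensional functionals. On the orbifold, $W_I$ is an even--even term with one delta function and no normal derivatives. Varying~\eqref{can} gives Hamilton's equations in $y$ and the boundary conditions
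\be
p(0)=\frac12\frac{\delta W_0}{\delta q},\qquad p(\pi R)=-\frac12\frac{\delta W_\pi}{\delta q}.
\label{bc}
\ee
Our main result is that the following statements hold to all orders, for every action~\eqref{action} and every choice of profiles.
\begin{itemize}
\item[\bf A.] \emph{Reduction.} A local field redefinition takes $S$ to canonical form. Both $H$ and the redefinition outside the cores are independent of $\eps$ and of the brane terms. Each $W_I$ is invariant under the 4D Poincar\'e group and the gauge group unbroken on that brane.
\item[\bf B.] \emph{Independence.} Two canonical actions with the same $R$ and $H$ give the same tree-level correlators of $\chi$ and of the fields outside the cores if and only if their $W_I$ agree up to constants.
\item[\bf C.] \emph{Renormalization.} A canonical action with finite coefficients has no thin-brane divergences or ambiguities. Given any $\eps$-independent $W_I^{\rm ren}$ with the above symmetries, one can add to $S$ counterterms $\delta_\eps\,C_I[q,\chi]$, finite in number at each order in $\lambda$, such that $W_I=W_I^{\rm ren}+O(\eps)$.
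\item[\bf D.] \emph{Loops.} Let the integrands be expanded in $\eps$ before the four-momentum integrals are done in dimensional regularization. Then $S$ and $S_{\rm can}$ give the same correlators of $\chi$ and of the redefined fields outside the cores, at any number of loops.
\end{itemize}
The first two subsections prove A, and the remaining three prove B, C and D.

\subsection{Normal derivatives}

We first remove the $y$ derivatives from all the $S_n$, with the usual redefinitions based on the equations of motion~\cite{LS,redef}. Write the zeroth-order equations as $\E\equiv\d_yZ-X_0(Z)=0$. Then $\delta S_0/\delta Z$ equals $\E$ times a constant invertible matrix.

Suppose that the orders below $\lambda^n$ have been dealt with, and let $O$ be the Lagrangian at order $\lambda^n$. Substituting $\d_yZ=X_0+\E$ repeatedly, we express $O$ as a polynomial in $Z$, its $x$ derivatives, $\E$ and the derivatives of $\E$. We divide each monomial with $r\geq1$ factors of $\E$ into $r$ equal parts, and in each part we integrate the derivatives off a different factor. The result is
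\be
\int d^5x\,O=\int d^5x\,O|_{\E=0}+\int d^5x\;\xi\,\frac{\delta S_0}{\delta Z},
\ee
with $\xi$ local. No boundary terms arise, since fields and coefficients are smooth on the circle. The shift $Z\to Z-\lambda^n\xi$ cancels the last term and otherwise affects only higher orders.

The map $O\mapsto\xi$ is linear and local, and commutes with $Z_2$ and with 4D Poincar\'e transformations. It also commutes with $y$-independent gauge transformations, under which $\E$ transforms linearly. Outside the collars we can therefore apply it in a local gauge $A_5=0$ and obtain a covariant $\xi$. Iterating in $n$, we arrive at
\be
S=2\int_0^{\pi R}dy\,\big(p\cdot\d_yq-H[q,p]+B(y;q,p,\chi)\big),\qquad p(0)=p(\pi R)=0 .
\label{first}
\ee
The functional $B$ is $O(\lambda)$, has no $y$ derivatives of the fields and vanishes outside the cores. By locality, $H$ and the redefinition outside the cores know nothing about the branes.

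From now on we allow all fields that are smooth on $[0,\pi R]$ and have $p=0$ at the ends. This changes neither the solutions nor the propagators, which extend to the circle by reflection.

\subsection{Odd fields}

Let $K$ stand for either $H$ or $H-B$. Let $U_K(y)\zeta$ be the solution of Hamilton's equations for $K$ that takes the value $\zeta=(q_\zeta,p_\zeta)$ at $y=\eps$, and let
\be
I_K(y;\zeta)=\int_y^\eps dy'\,\big(p\cdot\d_{y'}q-K\big)
\ee
be its action. We construct $U_K$ by Picard iteration in the core. Every iteration supplies either a factor of $\eps$, or a factor of $\lambda$ together with a finite power of $1/\eps$. Only finitely many iterations contribute at a given order, so $U_K$ and $I_K$ are local.

At fixed $y$ the first variation of the action is
\be
\delta I_K=p_\zeta\cdot\delta q_\zeta-p\cdot\delta q ,
\label{var}
\ee
while at fixed $\zeta$ we have $\d_yI_K=-(p\cdot\d_yq-K)$. Now let $\zeta(y)$ be an arbitrary function, so that $Z(y)=U_K(y)\zeta(y)$ is an arbitrary off-shell field. Adding the two contributions to $dI_K/dy$ gives $p\cdot\d_yq-K=p_\zeta\cdot\d_yq_\zeta-dI_K/dy$. Hence
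\be
\int_0^\eps dy\,(p\cdot\d_yq-K)=\int_0^\eps dy\;p_\zeta\cdot\d_yq_\zeta+I_K\big(0;\zeta(0)\big).
\label{cartan}
\ee
We use this identity for both Hamiltonians with the same $\zeta(y)$. In other words, we define new fields $\tilde Z$ in the core by
\be
Z(y)=U_{H-B}(y)\,U_H(y)^{-1}\tilde Z(y),
\label{redef}
\ee
and set $\tilde Z=Z$ outside. This redefinition is local, equals the identity up to $O(\lambda)$, and is smooth at $y=\eps$. Subtracting the two versions of~\eqref{cartan},
\be
\int_0^\eps dy\,(p\cdot\d_yq-H+B)=\int_0^\eps dy\,\big(\tilde p\cdot\d_y\tilde q-H[\tilde q,\tilde p]\big)+w,
\label{identity}
\ee
where $w=I_{H-B}(0)-I_H(0)$. By~\eqref{var},
\be
\delta w=\tilde p(0)\cdot\delta\tilde q(0)-p(0)\cdot\delta q(0).
\label{dw}
\ee

The orbifold condition $p(0)=0$ reads $\tilde p(0)=O(\lambda)$, and iteration solves it uniquely for $\tilde p(0)$ as a local expression in $\tilde q(0)$ and $\chi$. On these fields $w$ is a local functional of $\tilde q(0)$ and $\chi$, and~\eqref{dw} says that $\tilde p(0)=\delta w/\delta\tilde q$. Therefore~\eqref{first} equals~\eqref{can} with $W_0=2w$, and the orbifold condition is mapped precisely onto~\eqref{bc}. Imposing~\eqref{bc} beforehand does not alter the stationary points of~\eqref{can}, since they satisfy it anyway. Every step commutes with the symmetries listed in A, so A is proved.

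There is a direct way to compute $W_0$. Let $w(y)$ be the functional obtained when $B$ is switched off beyond $y$. It is the difference between the actions on $[0,y]$ of two solutions, one for $H-B$ and one for $H$, that meet at $y$. Move this point by $dy$ at fixed $\tilde q(0)$. The two actions change by $p\cdot dq-(H-B)dy$ and by $p\cdot dq-H\,dy$. The lower end does not contribute, because $p(0)=0$ for the first solution and $d\tilde q(0)=0$ for the second. Dropping the tildes, we find
\be
\d_yw=B\Big(y;\,e^{yX_H}\big(q,\tfrac{\delta w}{\delta q}\big),\chi\Big),\qquad w(0)=0,\qquad W_0=2w(\eps).
\label{HJ}
\ee
Here $e^{yX_H}$ denotes evolution by a distance $y$ with the bulk Hamiltonian. This is a Hamilton--Jacobi equation in the interaction picture. Since $B=O(\lambda)$, it gives each order of $w$ as an integral over lower orders.

\subsection{Independence}

Suppose that two canonical actions differ in $W_0$ by more than a constant. Let $\Delta W$ be the part of the difference with the lowest power of $\lambda$ and, at that power, the fewest fields. At this order the generating functionals of connected correlators differ by $\Delta W$ evaluated on the free fields produced by the sources, plus a possible term from the other brane.

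Take any free solution with $p(0)=0$, and multiply it by a smooth function of $y$ that equals one in the core and vanishes outside the collar. The product is the free field produced by a source supported outside the cores. Its value $q(0)$ is arbitrary, and it vanishes on the other brane. The fields $\chi$ on each brane can be chosen freely with their own sources. Equality of the correlators would then force $\Delta W=0$, which is a contradiction. The same argument applies to $W_\pi$, and the converse is trivial. This proves B.

A basis of brane operators is thus given by the invariant 4D operators made of $q$ and $\chi$, modulo total derivatives. It is minimal with respect to redefinitions inside the cores, and $W_I$ is independent of the choices made there in Section~3.1. As in any effective theory, one may still redefine the fields $\chi$ or the fields throughout the bulk. One may also trade a change in $R$ for a change in $W_I$~\cite{LMS}.

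\subsection{Counterterms}

The vertices of~\eqref{can} contain no $y$ derivatives. At fixed four-momentum, the free propagators near a brane are bounded and piecewise smooth. Their only discontinuity is a momentum-independent jump of the $qp$ component at coincident points. A line joining two brane vertices is of type $qq$, so it is continuous. For a line that ends on a bulk vertex the jump occurs on a set of measure zero, unless the line closes on that same vertex. In that case the ambiguity is a constant, whose momentum integral vanishes in dimensional regularization. This proves the first part of C.

Now add $\lambda^n\delta_\eps(y)C[q,\chi]$ to the action. Lower orders are unaffected. By~\eqref{HJ} and $w=O(\lambda)$, the order $\lambda^n$ of $W_0$ changes by
\be
(TC)[q,\chi]=\int_{-\eps}^{\eps}dy\;\delta_\eps(y)\,C[q_0(y),\chi],
\ee
where $q_0(y)$ is the zeroth-order solution with data $(q,0)$ at $y=0$. The linear map $T$ is $1+O(\eps)$, so it is invertible on local Laurent series. Let $\Delta^{(n)}$ be the order $\lambda^n$ of $W_0-W_0^{\rm ren}$, computed with the counterterms of lower order included. We choose
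\be
C^{(n)}=-\big[T^{-1}\Delta^{(n)}\big]_{\leq0},
\label{ct}
\ee
where the bracket keeps the non-positive powers of $\eps$. This is a finite sum of invariant local operators, and $\Delta^{(n)}+TC^{(n)}=T[T^{-1}\Delta^{(n)}]_{>0}=O(\eps)$. Induction on $n$ completes the proof of C. Keeping only the negative powers in~\eqref{ct} defines a minimal subtraction.

At each order the correlators of~\eqref{can} are polynomials in the coefficients of $W_I$. They therefore tend, as $\eps\to0$, to those of the canonical theory with $W_I^{\rm ren}$. Two regularizations differ only by a reparametrization of the same set of renormalized theories. The counterterms with several delta functions used in~\cite{APS03} are never needed, and one can dispense with regulators altogether by starting from~\eqref{can}.

\subsection{Loops}

The redefinition of Section~3.1 is a local perturbative change of smooth fields. Its Jacobian is trivial in dimensional regularization, and it leaves the correlators unchanged if the inserted fields are transformed as well~\cite{redef}.\footnote{We continue only the four parallel dimensions, keeping $\gamma_5$ anticommuting, and do not discuss anomalies.} The redefinition~\eqref{redef} changes the boundary conditions, so we compare~\eqref{first} and~\eqref{can} directly, diagram by diagram.

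Both theories use the free propagator $G(y,y')$ of the quadratic part of $S_0$. Let $f_+(y)$ and $f_-(y)$ be the matrices of free solutions with data $(q,p)=(1,0)$ and $(0,1)$ at $y=0$. Their Taylor coefficients in $y$ are polynomials in the four-momentum. For $y$ and $y'$ in the core define
\be
G_{\rm loc}(y,y')=\vartheta(y-y')\,f_-(y)f_+(y')^T+\vartheta(y'-y)\,f_+(y)f_-(y')^T .
\ee
Here $\vartheta$ is the step function, transposition also reverses the momentum, and we suppress a constant normalization and Grassmann signs. The jump of $G_{\rm loc}$ at $y=y'$ is the constant symplectic matrix, because the free evolution is canonical. It thus equals the jump of $G$. The difference $G-G_{\rm loc}$ solves the homogeneous equations in both arguments, and its $p$ components vanish when the corresponding argument is zero. It follows that
\be
G(y,y')=f_+(y)\,G_{qq}(0,0)\,f_+(y')^T+G_{\rm loc}(y,y').
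\ee
For the same reason, $G(y,y')=f_+(y)\,G_{qZ}(0,y')$ when only $y$ is in the core.

Every bulk line that ends in the core is therefore either a $G_{\rm loc}$ line or an ordinary line ending on $q(0)$, multiplied by $f_+$. Summing over graphs, we can replace all the vertices in the core by a single boundary vertex $\Gamma[q(0),\chi]$. It is the sum of the connected graphs made of core vertices and $G_{\rm loc}$ lines, with external legs $f_+q(0)$ and $\chi$. The construction applies to~\eqref{can} too, with $W_0$ counted as a core vertex.

If a graph in $\Gamma$ contains a cycle, we route one loop momentum around it. At each order in $\eps$ the integrand is a polynomial in this momentum, and the integral vanishes. Only trees survive. They build a classical solution in the core which obeys the boundary condition of the theory at $y=0$. By the form of $G_{\rm loc}$, its value at the edge of the core is
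\be
Z(\eps)=f_+(\eps)\,q+\half f_-(\eps)\,\frac{\delta\Gamma}{\delta q}.
\ee
Thus $\delta\Gamma/\delta q$ is determined by the set of values that such solutions take at $y=\eps$. Likewise, $\delta\Gamma/\delta\chi$ is the contribution of the core to the equation of motion of $\chi$. By~\eqref{identity}, and because~\eqref{redef} is the identity at $y=\eps$, both are the same in the two theories. The two vertices $\Gamma$ then agree up to a constant. The rest of each diagram is identical, so D follows.

In particular, the tree-level counterterms~\eqref{ct} remove the poles in $\eps$ at every loop order. The usual ultraviolet poles remain, and any local counterterm for them can be reduced in the same way. An odd--odd coupling, running or not, affects these correlators only through its contribution to $W_I$.

\section{KK decomposition to all orders}

We now apply the result to a single free field. As in~\cite{APS} we take it to be massless, meaning that the renormalized $H$ and $W_I$ contain no coupling of positive mass dimension. We write $m^2=-\d_\mu\d^\mu$.

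\subsection{Fermions}

With even $\psi_\R$ and conserved fermion number, the general canonical action has
\begin{align}
H&=-\int d^4x\,\big[\bpsi_\R i\dsl z_+\psi_\R+\bpsi_\L i\dsl z_-\psi_\L+(\bpsi_\L\mu\psi_\R+{\rm h.c.})\big],\nonumber\\
W_I&=\int d^4x\;\bpsi_\R i\dsl\,\alpha_I\,\psi_\R,\qquad
\alpha_I=\sum_{j\geq0}\frac{\alpha_{I,j}\,m^{2j}}{\Lambda^{2j+1}} .
\end{align}
Here $z_\pm=1+O(m^2/\Lambda^2)$ and $\mu=O(m^2/\Lambda)$ are series in $m^2$. Each brane has exactly one independent operator at every odd order and none at even orders. We take $\mu$ real, since its imaginary part only multiplies both wave functions by a common phase.

The profiles $u$ of $\psi_\R$ and $v$ of $\psi_\L$ for a mode of mass $m$ obey
\be
\begin{gathered}
u'=\mu u+mz_-v,\qquad v'=-mz_+u-\mu v,\\
v(0)=-\tfrac m2\alpha_0\,u(0),\qquad v(\pi R)=\tfrac m2\alpha_\pi\,u(\pi R).
\end{gathered}
\label{uv}
\ee
There is a flat chiral zero mode. For the other modes $u''=-k^2u$, with $k^2=m^2z_+z_--\mu^2$. The two boundary conditions give $u\propto\cos(ky+\theta_0)$ and $u\propto\cos(k(\pi R-y)+\theta_\pi)$, where
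\be
\tan\theta_0=\frac{\half m^2z_-\alpha_0-\mu}{k},\qquad
\tan\theta_\pi=\frac{\half m^2z_-\alpha_\pi+\mu}{k}.
\ee
The two forms agree when
\be
\pi Rk+\theta(k)=n\pi,\qquad\theta=\theta_0+\theta_\pi .
\label{quant}
\ee
Both $m$ and $\theta$ are odd series in $k$, which we parametrize as
\be
m(k)=k\Big(1+\sum_{j=2,4,\dots}A_j\frac{k^j}{\Lambda^j}\Big),\qquad
\theta(k)=-\pi\sum_{j=1,3,\dots}A_j\frac{k^j}{\Lambda^j}.
\ee
In particular $A_1=-(\alpha_{0,0}+\alpha_{\pi,0})/2\pi$. Lagrange's inversion formula~\cite{WW} solves~\eqref{quant} to all orders,
\be
m_n=m(\nu)+\sum_{r\geq1}\frac{(-1)^r}{r!\,(\pi R)^r}\,\frac{d^{r-1}}{d\nu^{r-1}}\big[m'(\nu)\,\theta(\nu)^r\big],\qquad\nu=\frac nR .
\label{lagrange}
\ee

The whole tower depends on one new number per order. The even ones are fixed by the bulk, and the odd ones can be adjusted freely with the brane terms. The first can be absorbed in $R_*=R-A_1/\Lambda$. With $\eta=1/(R_*\Lambda)$,
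\be
m_n=\frac n{R_*}\Big[1+A_2n^2\eta^2+A_3n^2\eta^3+A_4n^4\eta^4+(A_5+3A_2A_3)n^4\eta^5+O(\eta^6)\Big].
\ee
Through second order the mass is $(n/R)[1+A_1/(R\Lambda)+(A_1^2+A_2n^2)/(R\Lambda)^2]$, which is the formula of~\cite{APS}.

\subsection{Scalars and gauge bosons}

For a real scalar the general quadratic functionals are
\begin{align}
\text{even:}\quad&H=-\half q\cdot m^2z_+q-\half p\cdot z_-p+p\cdot\mu q,&W_I&=\half q\cdot m^2\alpha_Iq,\nonumber\\
\text{odd:}\quad&H=-\half q\cdot z_+q-\half p\cdot m^2z_-p+p\cdot\mu q,&W_I&=\half q\cdot\alpha_Iq .
\end{align}
Setting $(q,p)=(u,-mv)$ in the first case and $(q,p)=(mu,-v)$ in the second gives~\eqref{uv} again. The transverse polarizations of a gauge boson obey the scalar equations of the same parity. The counting of operators and the masses~\eqref{lagrange} therefore apply to all these fields.

\section{Matching with deconstructed theories}

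A deconstructed orbifold~\cite{dec} is a chain of four-dimensional theories with spacing $s$. We consider the general nearest-neighbour action
\be
S_{\rm lat}=2\sum_{j=0}^{N-1}\Big(r_j\cdot(q_{j+1}-q_j)-s\,\mathcal H[q_j,q_{j+1},r_j]\Big)+W_0[q_0,\chi]+W_\pi[q_N,\chi],
\label{lat}
\ee
with $\pi R=Ns$ and $\mathcal H$ local. It includes interacting scalars, for which $r_j$ is auxiliary, and non-abelian gauge bosons in the unitary gauge with the radial modes of the links frozen. It also includes Wilson fermions with unit Wilson parameter, for which $r_j$ is the odd chirality. Any finite number of irregular sites at the ends can be counted among the fields $\chi$. We show that, at tree level and to all orders in $s$, this theory is the canonical theory~\eqref{can} \emph{with the same} $W_I$.

Impose the equation for $r_j$, and define momenta by writing the variation of the $j$th bracket in~\eqref{lat} as $p_{j+1}\cdot\delta q_{j+1}-p_j\cdot\delta q_j$. The equation for an interior $q_j$ states that the two definitions of $p_j$ agree. The equations for $q_0$ and $q_N$ are exactly~\eqref{bc}. Moreover, $q_{j+1}-q_j$, $p_j-r_j$ and $p_{j+1}-r_j$ are all $O(s)$. Solving by iteration gives a local map $(q_j,p_j)\mapsto(q_{j+1},p_{j+1})$ that is the identity at $s=0$. It is canonical, because the above variation is an exact form.

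We now use a standard argument from numerical analysis~\cite{HLW}. The formal logarithm of this map is a local vector field $sX$. The map $e^{tsX}$ is canonical for every integer $t$. Each order in $s$ is a polynomial in $t$, so it is canonical for all $t$. Hence $X$ preserves the symplectic form, and integrating along rays in field space gives a local $H$ with $X=X_H$. One lattice step is therefore the evolution with $H$ over a distance $s$. The solutions of~\eqref{can}, sampled at $y=js$, are those of~\eqref{lat} to all orders in $s$, as claimed.

For example, scalars with a 4D action $L[q]$ on each site have $\mathcal H=-\half r\cdot r-\half(L[q_j]+L[q_{j+1}])$. The Baker--Campbell--Hausdorff formula gives
\be
H=-\half p\cdot p-L-s^2\Big(\tfrac1{12}\,p\cdot L''p-\tfrac1{24}\,L'\cdot L'\Big)+O(s^4),
\ee
where primes denote functional derivatives.

For free massless fields the matching is exact and the expansion converges. In the variables of Section~4 the lattice equations are
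\be
u_{j+1}-u_j=smv_{j+1/2},\qquad v_{j+1/2}-v_{j-1/2}=-smu_j,
\ee
with $v_{1/2}=-\half m(\alpha_0+s)u_0$ and the mirror condition at the other end. Inserting $u_j=\cos(kjs+\theta_0)$ yields~\eqref{quant} with
\be
m=\frac2s\sin\frac{ks}2,\qquad\tan\theta_I=\frac{m\,\alpha_I}{2\cos(ks/2)} .
\ee
With $\Lambda=1/s$ we get $A_2=-1/24$.\footnote{The coefficient $\pi^2/24$ printed in Eq.~(5.1) of~\cite{APS} corresponds to an expansion in $1/N$ rather than $s/R$. We quote equation numbers from the version of January 2006.}

Let the couplings at the ends be fixed in units of $s$. After the extra fields there are eliminated, $\alpha_I/s$ is a rational function of $s^2m^2$, and only two cases can occur. If $\alpha_I$ is regular at $m=0$, then $\theta_I$ is odd and analytic near $k=0$. If it has a pole, then $\theta_I-\pi/2$ is odd and analytic. In the second case the exchange $(u,v)\to(v,-u)$ at that end replaces $\alpha_I$ by the regular function $-4/(m^2\alpha_I)$, so the field effectively has the opposite parity there. A pole is produced by a boundary mass for an even scalar, or by mass mixing with a massless brane fermion. This accounts for the changes of boundary condition observed in~\cite{APS}, and shows that no other behaviour of the low-lying tower is possible in this class of models.

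With the constants $\pi/2$ removed from $\theta$, the masses are given by~\eqref{lagrange}, where $n$ is a half-integer if exactly one end has a pole. Choose $\rho>0$ such that $\theta$ is analytic for $|ks|\leq\rho$, and let $M$ bound $|\theta|$ there. Both numbers are independent of $N$. Equation~\eqref{quant} reads $ks=(\pi n-\theta)/N$. By Rouch\'e's theorem it has exactly one root in this disc, analytic in $1/N$, whenever
\be
\pi n+M<\rho\,|N| .
\ee
The expansion of the effective theory thus converges to the exact lattice masses for a fixed fraction of the tower.

\section{Odd--odd operators}

Equation~\eqref{HJ} expresses any odd--odd operator in terms of even--even ones. It takes a simple form when $B=\delta_\eps(y)\,\B[\sigma_\eps;q,p]$ with a single profile. Each factor $\delta_\eps$ then comes with one integration over the core, so no poles arise and $e^{yX_H}$ can be replaced by one as $\eps\to0$. The solution is $w=\half W(\sigma_\eps(y))$, where
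\be
\d_\tau W(\tau)=\B\Big[\tau;\,q,\frac12\frac{\delta W(\tau)}{\delta q}\Big],\qquad W(0)=0,\qquad W_0=W(1).
\label{tau}
\ee
This equation involves neither a width nor a profile. It defines such operators without a dimensionful regulator and relates them explicitly to even--even ones, as requested in~\cite{APS}.

In particular, let $\B$ consist of an even--even part $\B_+[q]$ and an operator with $r$ factors of $p$, neither depending on $\sigma_\eps$. To first order in the coefficient of the latter we may set $W(\tau)=\tau\B_+$ on the right-hand side. The operator is then equivalent to
\be
\frac1{2^r(r+1)}\times\Big(\text{the same operator with }p\to\frac{\delta\B_+}{\delta q}\Big).
\label{rule}
\ee

As a check, take $\B=\Lambda^{-1}\int d^4x\,(a^\R\bpsi_\R i\dsl\psi_\R+a^\L\bpsi_\L i\dsl\psi_\L)$. Equation~\eqref{tau} becomes $\Lambda\,\d_\tau\alpha=a^\R+a^\L m^2\alpha^2/4$, so that
\be
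\alpha_0=\frac2m\sqrt{\frac{a^\R}{a^\L}}\,\tan\frac{m\sqrt{a^\L a^\R}}{2\Lambda}
=\frac{a^\R}\Lambda+\frac{a^\L(a^\R)^2m^2}{12\Lambda^3}+\dots
\ee
Inserted in~\eqref{quant}, this reproduces the exact mass equation~(2.36) of~\cite{APS03}. If the two terms have different profiles, \eqref{HJ} replaces $1/12$ by $\langle\sigma^2\rangle/4$, with $\langle\sigma^2\rangle=\int dy\,\delta^\L_\eps(\sigma^\R_\eps)^2$. The resulting mass shift is
\be
\delta m_n=-\frac{\langle\sigma^2\rangle\,a^\L(a^\R)^2\,n^3}{8\pi R^4\Lambda^3}.
\ee
A common profile gives $\langle\sigma^2\rangle=1/3$. Point splitting~\cite{Csaki}, with the step assigned the value $1/2$ at its jump, gives $1/4$. This is the coefficient $1/(32\pi)$ in Eq.~(6.1) of~\cite{APS}, where the labels L and R appear to be interchanged. The difference between the two regulators is absorbed in $\alpha_{0,1}$.

This example also shows why the required redefinition is easy to miss. To first order in $a^\L$, and up to $O(\eps)$, the part of~\eqref{redef} that removes this coupling is
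\be
\psi_\R\to\psi_\R+\frac{a^\L}{2\Lambda}\,(\sigma_\eps-\sigma)\,i\dsl\psi_\L .
\ee
It respects the orbifold parity, and the factor $\sigma_\eps-\sigma$ tends to zero as a distribution. However, $\delta_\eps\sigma_\eps(\sigma_\eps-\sigma)$ does not tend to zero, and this product generates the even--even term at third order.

For an interacting example, consider an even non-abelian gauge boson with brane terms
\be
\delta_\eps\Big(-\frac a{4\Lambda}F_{\mu\nu}F^{\mu\nu}-\frac c{2\Lambda}F_{\mu5}F^{\mu5}+A_\mu j^\mu\Big),
\ee
where $j^\mu$ is a current of brane fermions. In first-order form the $c$ term contributes $\half E_\mu E^\mu\,(c\,\delta_\eps/\Lambda-c^2\delta_\eps^2/\Lambda^2+\dots)$ to $B$. By~\eqref{rule}, at first order in $c$ it is equivalent to
\be
\frac c{24\Lambda}\int d^4x\;\mathcal J_\mu\mathcal J^\mu,\qquad\mathcal J^\mu=\frac a\Lambda D_\nu F^{\nu\mu}+j^\mu .
\ee
It therefore amounts to correlated four-fermion, mixed and pure gauge operators on the brane. At order $c^2$, Eq.~\eqref{HJ} gives the pole $-(c^2/8\Lambda^2)\int dy\,\delta_\eps^2\sigma_\eps^2\int d^4x\,\mathcal J_\mu\mathcal J^\mu$. It is cancelled by an even--even counterterm, in agreement with C.

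\section{Conclusions}

We have shown that, in perturbation theory, a flat brane of codimension one is completely described by one local four-dimensional functional of the even variables and the brane fields. Odd--odd operators, normal derivatives and products of delta functions only change this functional, in the way prescribed by~\eqref{HJ}. This proves the conjecture of~\cite{APS} and extends it to interactions and loops. Phenomenological analyses can start from~\eqref{can}, with no regulator for the branes and no loss of generality, provided that they keep all its operators at the order considered. For a free massless field there is one such operator per brane at each odd order in $1/\Lambda$. Nearest-neighbour deconstructed models take this form at tree level to all orders in the lattice spacing.

The result has definite limits. It is perturbative in the brane couplings, so it does not describe the non-analytic behaviour found in~\cite{APS03} when $\eps\to0$ is taken before expanding in $1/\Lambda$. In loops we have treated the width as a regulator that is removed before the momentum integrals. A physical width that is resolved by virtual momenta gives additional contributions, as is known from Higgs production in warped models~\cite{Higgs}, and these require a separate matching calculation. Finally, we have not included gravity, Chern--Simons terms or defects of higher codimension.

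\end{document}
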